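\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[An elementary proof of cotype preservation]{An elementary proof of cotype preservation under weakly expanding coarse maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of B. M. Braga and G. Lancien on the preservation of cotype by coarse maps which are expanding at rate $\alpha$, including its endpoint case. We use neither the metric cotype inequality nor the Maurey--Pisier theorem. The one substantial linear ingredient is G. Pisier's $K$-convexity theorem, which we prove in about a page by averaging over random partitions. We also give a short proof of the optimality of the exponent.
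\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior of cotype under a weak form of coarse embeddability introduced by B. M. Braga and G. Lancien in \cite{BL}. Our aim is to derive their cotype theorem directly from the definitions of type and cotype. Let us first fix the vocabulary. All Banach spaces are real and nonzero. A map $f\colon X\to Y$ between Banach spaces is \emph{coarse} if
\[\omega_f(t)=\sup\{\|f(x)-f(z)\|\mid \|x-z\|\leq t\}\]
is finite for every $t\geq 0$. The following condition asks $f$ to separate two points whenever their distance is large compared with a power of their norms.

\begin{definition}[{\cite[Definition 1.1]{BL}}]\label{DefRate}
Let $\alpha\in[0,1]$. We say that $f\colon X\to Y$ is \emph{expanding at rate $\alpha$} if to each $L>0$ there corresponds $\rho\colon[0,\infty)\to[0,\infty)$, tending to $\infty$ at $\infty$, such that $\|f(x)-f(z)\|\geq\rho(\|x-z\|)$ whenever
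\[\|x-z\|\geq L\max\{\|x\|^\alpha,\|z\|^\alpha\}+L.\]
If for each $L$ the lower bound can be taken to be $\|x-z\|/C-C$ for some $C>0$, then $f$ is \emph{linearly expanding at rate $\alpha$}.
\end{definition}

The coarse maps expanding at rate $0$ are exactly the coarse embeddings. Also, expansion at rate $\alpha$ implies expansion at every rate $\beta\in[\alpha,1]$, because $\frac L2t^\alpha+\frac L2\leq Lt^\beta+L$ for $t\geq0$.

\subsection{Preservation of cotype}
Let $q_X$ be the infimum of the $q\in[2,\infty]$ for which $X$ has cotype $q$ (see Section \ref{SectionRad} for definitions). We say that $X$ \emph{uniformly contains the $\ell_p^n$'s} if these spaces embed linearly into $X$ with distortion bounded independently of $n$. Here is the theorem we reprove, together with its endpoint version.

\begin{theorem}[{\cite[Theorems 1.3 and 3.3]{BL}}]\label{ThmMain}
Let $X$ and $Y$ be Banach spaces, with $Y$ of nontrivial type, and let $f\colon X\to Y$ be coarse and expanding at rate $\alpha\in[0,1]$.
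\begin{enumerate}
\item\label{Main1} We have $q_X\leq \frac{q_Y}{1-\alpha}$, the right-hand side being $\infty$ if $\alpha=1$.
\item\label{Main2} If $2\leq q<p<\infty$, $Y$ has cotype $q$, and $X$ uniformly contains the $\ell_p^n$'s, then $\alpha>\frac{p-q}{p}$.
\end{enumerate}
\end{theorem}

The case $\alpha=0$ is due to M. Mendel and A. Naor (\cite[Theorem 1.11]{MN}). L. Cheng and C. Liu have recently shown that the assumption on the type of $Y$ cannot be dropped (\cite{CL}).

The proof in \cite{BL} rests on three major results. The theorem of B. Maurey and G. Pisier (\cite{MP}) provides copies of $\ell_{q_X}^n$ in $X$. Discrete tori are mapped into those copies and tested against the sharp metric cotype inequality (\cite[Theorem 4.1]{MN}; see also \cite[Theorem 5.2]{NS}). That inequality depends in turn on G. Pisier's $K$-convexity theorem (\cite{Pis}), whose proof uses holomorphic semigroups. The other approaches to metric cotype that we know of do not reach the generality of Theorem \ref{ThmMain}. That of O. Giladi, M. Mendel, and A. Naor (\cite{GMN}) does not give the sharp scale. The martingale argument of A. Eskenazis, M. Mendel, and A. Naor (\cite{EMN}) needs, for a Banach target, a uniformly convex renorming of power type $q$. The recent papers \cite{CWX} and \cite{JLW} treat $L_1$ and the trace class.

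We work instead with arbitrary vectors of $X$, and estimate
\[\mu_n(X)=\inf\Big\{\Big(\E\Big\|\sum_{j=1}^n\eps_jx_j\Big\|^2\Big)^{1/2}\ \Big|\ \|x_1\|=\ldots=\|x_n\|=1\Big\},\]
where the $\eps_j$'s are independent uniform signs. Each item of Theorem \ref{ThmMain} follows in a few lines from the next statement, with no need to find $\ell_p^n$'s inside $X$.

\begin{theorem}\label{ThmMu}
Suppose $Y$ has nontrivial type and cotype $q<\infty$. If some coarse map $X\to Y$ is expanding at rate $\alpha\in(0,1]$, then
\[\lim_{n\to\infty}\frac{\mu_n(X)}{n^{(1-\alpha)/q}}=\infty.\]
\end{theorem}

Its proof keeps one idea of M. Mendel and A. Naor (\cite[Section 4]{MN}): the Rademacher coefficients of a map on a lattice are differences of local averages, so they telescope along lines. We apply this in a box spanned by the given vectors. No torus is needed.

\subsection{The Rademacher projection}
Nontrivial type is used only through the $K$-convexity theorem, which we prove in the following explicit form.

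\begin{theorem}[G. Pisier's theorem, with an explicit constant]\label{ThmPisier}
Suppose $Y$ has type $s\in(1,2]$ with constant $\tau$, and let $N\in\N$ satisfy $N^{1-1/s}\geq12\tau$. Then, for all $n\in\N$ and $h\colon\{-1,1\}^n\to Y$, the vectors $y_j=\E[\eps_jh(\eps)]$ satisfy
\[\E\Big\|\sum_{j=1}^n\eps_jy_j\Big\|^2\leq N^2\,\E\|h(\eps)\|^2.\]
\end{theorem}

As in \cite{Pis} (see also B. Maurey's survey \cite{Mau}), we write the noise operator as an average of conditional expectations. We then replace holomorphic extension by two random partitions of the coordinates. A partition into $N$ parts shows that the noise operator is small on functions of mean zero. A partition into two parts gives the identity \eqref{EqHalving}, which improves this smallness to linear decay. We have not found this argument in the literature. An earlier proof with lighter analytic tools than those of \cite{Pis} is due to T. Figiel (\cite{Fig}); we have not been able to consult its text for comparison.

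\subsection{Optimality}
For $1\leq q<p<\infty$, the \emph{Mazur map} $M_{p,q}\colon\ell_p\to\ell_q$ is given by $M_{p,q}(0)=0$ and
\[M_{p,q}(x)=\|x\|^{1-p/q}\big(\mathrm{sign}(x_n)|x_n|^{p/q}\big)_n\ \text{ for }\ x\neq0.\]
It shows that the threshold in Theorem \ref{ThmMain} is exact. Section \ref{SectionMazur} contains a short proof of this fact.

\begin{theorem}[{\cite[Theorem 1.2]{BL}}]\label{ThmMazur}
For $1\leq q<p<\infty$, the map $M_{p,q}$ is Lipschitz, expanding at every rate $\alpha\in(\frac{p-q}{p},1]$, and linearly expanding at rate $1$.
\end{theorem}

The results of \cite{BL} on metric graphs and on $\ell_\infty$ are independent of the above, and we do not discuss them.

\section{Revisiting the Rademacher projection}\label{SectionRad}

In this section we prove Theorem \ref{ThmPisier}. We begin with notation. Throughout, $\eps=(\eps_j)_{j=1}^n$ is uniformly distributed on $\{-1,1\}^n$, and $\E$ without a subscript is the expectation in $\eps$. For $h\colon\{-1,1\}^n\to Y$, we put $\|h\|_{L_2}=(\E\|h(\eps)\|^2)^{1/2}$. The space $Y$ has \emph{type $s\in(1,2]$ with constant $\tau$}, respectively \emph{cotype $q\in[2,\infty)$ with constant $\gamma$}, if all finite sequences $(y_j)_j$ in $Y$ satisfy
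\[\Big\|\sum_j\eps_jy_j\Big\|_{L_2}\leq\tau\Big(\sum_j\|y_j\|^s\Big)^{1/s},\ \text{ respectively }\ \Big(\sum_j\|y_j\|^q\Big)^{1/q}\leq\gamma\Big\|\sum_j\eps_jy_j\Big\|_{L_2}.\]
\emph{Nontrivial type} means type $s$ for some $s>1$, and every space has cotype $\infty$ by convention. The definitions in \cite{BL} use other moments. They describe the same classes of spaces by Kahane's inequality (\cite[Theorem 4.7]{LT}): for $1\leq t<\infty$, the $L_t$ and $L_2$ norms of $\sum_j\eps_jy_j$ are equivalent, with constants depending only on $t$.

We need two standard consequences of convexity. The first is the contraction principle:
\begin{equation}\label{EqContraction}
\Big\|\sum_jt_j\eps_jy_j\Big\|_{L_2}\leq\Big\|\sum_j\eps_jy_j\Big\|_{L_2}\ \text{ for all }\ (t_j)_j\in[-1,1]^n.
\end{equation}
Indeed, the left-hand side is convex in $(t_j)_j$, and equality holds at the vertices of the cube.

The second concerns independent mean zero functions $\xi_1,\ldots,\xi_N\colon\{-1,1\}^n\to Y$. If $Y$ has type $s$ with constant $\tau$, then
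\begin{equation}\label{EqIndependent}
\Big\|\sum_{i=1}^N\xi_i\Big\|_{L_2}\leq2\tau N^{1/s}\max_i\|\xi_i\|_{L_2}.
\end{equation}
To see this, fix signs $\delta_1,\ldots,\delta_N$. Both $\sum_{\delta_i=1}\xi_i$ and $-\sum_{\delta_i=-1}\xi_i$ are conditional expectations of $\sum_i\delta_i\xi_i$, so $\|\sum_i\xi_i\|_{L_2}\leq2\|\sum_i\delta_i\xi_i\|_{L_2}$. Now square, average over the signs, and use the pointwise bound $\E_\delta\|\sum_i\delta_i\xi_i\|^2\leq\tau^2N^{2/s-1}\sum_i\|\xi_i\|^2$, which follows from type and H\"older's inequality.

Every $h\colon\{-1,1\}^n\to Y$ has a Walsh expansion $h=\sum_Bw_B\hat h(B)$, where $B$ runs over the subsets of $\{1,\ldots,n\}$, $w_B(\eps)=\prod_{j\in B}\eps_j$, and $\hat h(B)=\E[w_Bh]$. For $A\subseteq\{1,\ldots,n\}$ and $r\in(0,1]$, let
\[P_Ah=\sum_{B\subseteq A}w_B\hat h(B)\ \text{ and }\ S_rh=\sum_{B\neq\emptyset}r^{|B|}w_B\hat h(B).\]
The operator $P_A$ averages out the variables outside $A$, so it does not increase the $L_2$ norm. If a random set $A$ contains each index independently with probability $r$, then $B\subseteq A$ with probability $r^{|B|}$. Hence
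\begin{equation}\label{EqNoise}
S_rh=\E_A\,P_A(h-\E h).
\end{equation}
Let $\eta(r)$ be the supremum over $n$ of the norm of $S_r$ on $L_2(\{-1,1\}^n;Y)$. By \eqref{EqNoise}, $\eta(r)\leq2$.

\begin{lemma}\label{LemmaEta}
Let $Y$ and $N$ be as in Theorem \ref{ThmPisier}. Then
\begin{enumerate}
\item\label{Eta1} $\eta(1/N)\leq1/3$, and
\item\label{Eta2} $2\eta(r/2)\leq\eta(r)+\eta(r)^2$ for all $r\in(0,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{Eta1} Place each index $j\leq n$, independently and uniformly, in one of $N$ sets $A_1,\ldots,A_N$. By \eqref{EqNoise}, $S_{1/N}h$ is the average over these partitions of
\[\frac1N\sum_{i=1}^NP_{A_i}(h-\E h).\]
For a fixed partition, the functions $P_{A_i}(h-\E h)$ depend on disjoint sets of variables, so they are independent. They have mean zero and $L_2$ norm at most $2\|h\|_{L_2}$. Thus \eqref{EqIndependent} gives $\eta(1/N)\leq4\tau N^{1/s-1}\leq1/3$.

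\eqref{Eta2} Let $S_r^A$ denote $S_r$ acting in the variables $(\eps_j)_{j\in A}$, the others being frozen, with $S_r^\emptyset=0$. By Fubini's theorem, $\|S_r^A\|\leq\eta(r)$. This operator multiplies $\hat h(B)$ by $r^{|B\cap A|}$ if $B$ meets $A$, and by $0$ otherwise. So $S_r^AS_r^{A^c}$ multiplies $\hat h(B)$ by $r^{|B|}$ if $B$ meets both $A$ and $A^c$, and by $0$ otherwise.

Let $A$ be a uniformly random subset of $\{1,\ldots,n\}$. A nonempty $B$ meets both $A$ and $A^c$ with probability $1-2\cdot2^{-|B|}$. Comparing Walsh coefficients, we obtain
\begin{equation}\label{EqHalving}
\E_A\,S_r^AS_r^{A^c}=S_r-2S_{r/2}.
\end{equation}
Therefore $2\|S_{r/2}\|\leq\eta(r)+\eta(r)^2$ for every $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmPisier}]
Let $r_k=2^{-k}/N$. We claim that $\eta(r_k)\leq1/(2^k+2)$ for all $k\geq0$. For $k=0$, this is Lemma \ref{LemmaEta}\eqref{Eta1}. If it holds for $k$ and $a=2^k$, then Lemma \ref{LemmaEta}\eqref{Eta2} gives
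\[\eta(r_{k+1})\leq\frac{a+3}{2(a+2)^2}\leq\frac1{2a+2},\]
since $(a+1)(a+3)\leq(a+2)^2$. This proves the claim, and so $\|r_k^{-1}S_{r_k}h\|_{L_2}\leq N\|h\|_{L_2}$ for all $k$. As $k\to\infty$, the finite sum $r_k^{-1}S_{r_k}h$ tends to $\sum_j\eps_j\hat h(\{j\})=\sum_j\eps_jy_j$.
\end{proof}

\section{Long segments and cotype preservation}\label{SectionCotype}

We now prove Theorems \ref{ThmMu} and \ref{ThmMain}. Suppose that $Y$ has nontrivial type, and cotype $q<\infty$ with constant $\gamma$. Put $\Gamma=\gamma N$, with $N$ as in Theorem \ref{ThmPisier}. By H\"older's inequality, cotype, and that theorem, every $h\colon\{-1,1\}^n\to Y$ satisfies
\begin{equation}\label{EqCoefficients}
\frac1n\sum_{j=1}^n\|\E[\eps_jh]\|\leq n^{-1/q}\Big(\sum_{j=1}^n\|\E[\eps_jh]\|^q\Big)^{1/q}\leq\Gamma n^{-1/q}\|h\|_{L_2}.
\end{equation}

The following lemma is the nonlinear step of the proof. It finds a long segment, not too far from the origin, whose endpoints have images at bounded distance.

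\begin{lemma}\label{LemmaSegment}
Let $Y$ be as above and let $f\colon X\to Y$ be coarse. There is $D>0$ with the following property. If $n\in\N$, $m=\lceil n^{1/q}\rceil$, and $x_1,\ldots,x_n\in X$ satisfy $\|\sum_i\eps_ix_i\|_{L_2}\leq1$, then there are $j\leq n$ and $u,v\in X$ such that
\[u-v=2mx_j,\quad\max\{\|u\|,\|v\|\}\leq3m,\quad\text{and}\quad\|f(u)-f(v)\|\leq D.\]
\end{lemma}

\begin{proof}
Fix $K>\omega_f(1)$ and let $D=8K(1+2\Gamma)$. Cutting a segment into pieces of length at most $1$ shows that $\|f(x)-f(z)\|\leq K(\|x-z\|+1)$ for all $x,z\in X$. Let $e_1,\ldots,e_n$ be the standard basis of $\Z^n$. For $a\in\Z^n$, define
\[g(a)=f\Big(\sum_ia_ix_i\Big),\quad g_j(a)=\E\,g\Big(a+\sum_{i\neq j}\eps_ie_i\Big),\quad d_j(a)=\E[\eps_jg(a+\eps)].\]
Conditioning on $\eps_j$ gives
\begin{equation}\label{EqDifference}
2d_j(a)=g_j(a+e_j)-g_j(a-e_j).
\end{equation}
By \eqref{EqContraction}, $\E\|\sum_{i\neq j}\eps_ix_i\|\leq1$, and so
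\begin{equation}\label{EqApprox}
\|g_j(a)-g(a)\|\leq2K.
\end{equation}
Likewise, $h(\eps)=g(a+\eps)-g(a)$ has $L_2$ norm at most $2K$. Since $\E[\eps_jh]=d_j(a)$, inequality \eqref{EqCoefficients} yields
\begin{equation}\label{EqSmall}
\frac1n\sum_{j=1}^n\|d_j(a)\|\leq2K\Gamma n^{-1/q}.
\end{equation}

Now let $a$ be uniformly distributed on the box $Q=\{1-m,3-m,\ldots,m-1\}^n$. Averaging \eqref{EqSmall} over $a$, we can fix $j$ such that $\E_a\|d_j(a)\|\leq2K\Gamma n^{-1/q}$. Let $a^\pm$ be obtained from $a$ by replacing its $j$-th coordinate with $\pm m$. When \eqref{EqDifference} is summed over the $m$ points of $Q$ which agree with $a$ outside the $j$-th coordinate, its right-hand side telescopes to $g_j(a^+)-g_j(a^-)$. Using \eqref{EqApprox} and $m\leq2n^{1/q}$, we get
\[\E_a\|g(a^+)-g(a^-)\|\leq4K+2m\,\E_a\|d_j(a)\|\leq4K+8K\Gamma=D/2.\]

It remains to control the midpoint $z(a)=\sum_{i\neq j}a_ix_i$. The vector $a$ has the same distribution as $(\eps_ia_i)_i$, where $\eps$ is independent of $a$, and $|a_i|\leq m$. Hence \eqref{EqContraction} gives $\E_a\|z(a)\|\leq m$. So some $a\in Q$ satisfies
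\[\frac{\|z(a)\|}{m}+\frac{\|g(a^+)-g(a^-)\|}{D/2}\leq2.\]
Take $u=z(a)+mx_j$ and $v=z(a)-mx_j$. Then $f(u)-f(v)=g(a^+)-g(a^-)$ has norm at most $D$. As $\|z(a)\|\leq2m$, and $\|x_j\|\leq1$ by \eqref{EqContraction}, both $u$ and $v$ have norm at most $3m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMu}]
Let $f\colon X\to Y$ be coarse and expanding at rate $\alpha$, and suppose the conclusion fails. Then there is $C>0$ such that, for infinitely many $n$, we can find unit vectors $x_1,\ldots,x_n\in X$ with
\[\sigma=\Big\|\sum_i\eps_ix_i\Big\|_{L_2}\leq Cm^{1-\alpha},\ \text{ where }\ m=\lceil n^{1/q}\rceil.\]
Note that $\sigma\geq1$ by \eqref{EqContraction}. Let $\rho$ be given by Definition \ref{DefRate} for $L=1/(2C)$. Lemma \ref{LemmaSegment}, applied to the vectors $x_i/\sigma$, provides $u_n,v_n\in X$ with $\|f(u_n)-f(v_n)\|\leq D$ and
\[\|u_n-v_n\|=\frac{2m}{\sigma}\geq4Lm^\alpha\geq L(3m)^\alpha+L\geq L\max\{\|u_n\|^\alpha,\|v_n\|^\alpha\}+L.\]
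Hence $\rho(\|u_n-v_n\|)\leq D$. But $\alpha>0$, so $\|u_n-v_n\|\to\infty$ along these values of $n$. This contradicts $\lim_{t\to\infty}\rho(t)=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
\eqref{Main1} We may assume that $\alpha<1$ and $q_Y<\infty$. We may also assume that $\alpha>0$, since a map expanding at rate $0$ is expanding at arbitrarily small positive rates. Fix a finite $q>q_Y$ and let $p=q/(1-\alpha)$. By Theorem \ref{ThmMu}, and because $\mu_k(X)\geq1$, there is $c>0$ such that $\mu_k(X)\geq ck^{1/p}$ for all $k\in\N$.

Let $x_1,\ldots,x_n\in X$ be nonzero and ordered so that $\|x_1\|\geq\ldots\geq\|x_n\|$. For $k\leq n$, \eqref{EqContraction} gives
\[ck^{1/p}\|x_k\|\leq\Big\|\sum_{j=1}^k\frac{\|x_k\|}{\|x_j\|}\eps_jx_j\Big\|_{L_2}\leq\Big\|\sum_{j=1}^n\eps_jx_j\Big\|_{L_2}.\]
For $t>p$, the series $\sum_kk^{-t/p}$ converges, so $X$ has cotype $t$. Thus $q_X\leq q/(1-\alpha)$, and we let $q$ decrease to $q_Y$.

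\eqref{Main2} There are $C\geq1$ and linear maps $T_n\colon\ell_p^n\to X$ with $\|a\|\leq\|T_na\|\leq C\|a\|$. Using the unit vectors $T_ne_j/\|T_ne_j\|$ and \eqref{EqContraction}, we see that $\mu_n(X)\leq Cn^{1/p}$. Let $\beta=\frac{p-q}{p}>0$. If $\alpha\leq\beta$, then $f$ is expanding at rate $\beta$. As $(1-\beta)/q=1/p$, this contradicts Theorem \ref{ThmMu}.
\end{proof}

\section{The Mazur map and optimality}\label{SectionMazur}

This last section is not needed for Theorem \ref{ThmMain}. We deduce Theorem \ref{ThmMazur} from one two-sided estimate, obtained by comparing $M_{p,q}$ with the coordinatewise power map. The bounds for the power map are classical (see \cite[Theorem 9.1]{BenLin}).

\begin{lemma}\label{LemmaMazur}
Let $1\leq q<p<\infty$, $r=p/q$, and $M=M_{p,q}$. If $x,z\in\ell_p$ and $R=\max\{\|x\|,\|z\|\}>0$, then
\[\frac{\|x-z\|^r}{r(2R)^{r-1}}\leq\|M(x)-M(z)\|\leq(2r-1)\|x-z\|.\]
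\end{lemma}

\begin{proof}
By homogeneity and symmetry, we may assume that $\|x\|=1$ and $t=\|z\|\leq1$. The map $\phi\colon\ell_p\to\ell_q$ given by $\phi(y)=(\mathrm{sign}(y_n)|y_n|^r)_n$ satisfies
\begin{equation}\label{EqPower}
2^{1-r}\|x-z\|^r\leq\|\phi(x)-\phi(z)\|\leq r\|x-z\|.
\end{equation}
The left inequality holds in each coordinate: use the superadditivity of the $r$-th power if the signs agree, and its convexity if they differ. For the right one, write coordinatewise
\[\phi(x)-\phi(z)=r\int_0^1|z+\theta(x-z)|^{r-1}(x-z)\,d\theta,\]
and apply H\"older's inequality in the form $\||y|^{r-1}w\|_q\leq\|y\|_p^{r-1}\|w\|_p$.

Now $M(x)=\phi(x)$ and $\|M(z)-\phi(z)\|=t-t^r\leq(r-1)(1-t)$. Since $M$ preserves norms, $1-t$ is at most both $\|x-z\|$ and $\|M(x)-M(z)\|$. Hence \eqref{EqPower} gives $\|M(x)-M(z)\|\leq(2r-1)\|x-z\|$ and $2^{1-r}\|x-z\|^r\leq r\|M(x)-M(z)\|$.
\end{proof}

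\begin{proof}[Proof of Theorem \ref{ThmMazur}]
We keep the notation of Lemma \ref{LemmaMazur}, which shows that $M$ is Lipschitz. If $\|x-z\|\geq LR^\alpha+L$, then $R\leq(\|x-z\|/L)^{1/\alpha}$. So, for some $c=c(r,\alpha,L)>0$,
\[\|M(x)-M(z)\|\geq c\|x-z\|^{r-(r-1)/\alpha}.\]
The exponent is positive when $\alpha>\frac{r-1}{r}=\frac{p-q}{p}$, and it equals $1$ when $\alpha=1$.
\end{proof}

We thereby recover the classification in \cite[Corollary 3.4]{BL}.

\begin{corollary}
Let $2<p<\infty$, $1\leq q<p$, and $\alpha\in[0,1]$. A coarse map $\ell_p\to\ell_q$ expanding at rate $\alpha$ exists if and only if $\alpha>1-\max\{q,2\}/p$.
\end{corollary}

\begin{proof}
If $q\geq2$, then $\ell_q$ has type $2$ and cotype $q$, so Theorems \ref{ThmMain}\eqref{Main2} and \ref{ThmMazur} apply. If $q<2$, then $\ell_q$ and $\ell_2$ coarsely embed into each other (see \cite{Now}). Composing on the left with a coarse embedding preserves coarseness and expansion at rate $\alpha$, so this case reduces to $q=2$.
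\end{proof}

\end{document}
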